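\documentclass[prd,aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\def\rmd{{\rm d}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\FW}{F^{\rm W}}

\begin{document}

\title{Electromagnetic tracers of binary black hole mergers:
Exact waveforms and energy fluxes in a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations show that a black hole binary merging in a uniform magnetic field
$B_0$ produces an electromagnetic (EM) signal that closely follows its
gravitational waves (GW). We derive this signal in full general relativity, for
any masses, spins and orbit, assuming a test field and a smooth null infinity.
We prove that Wald's construction still gives the field far from the binary, up
to a remainder with the usual peeling behavior, even though the spacetime has no
symmetry. This fixes every EM multipole in terms of the Bondi news. The EM
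amplitude does not decay, so the luminosity grows as the square of the
extraction radius $r$. The leading Poynting flux is exactly the rate of loss of
one supermomentum. The net energy crossing a large sphere is therefore
$\frac23B_0^2r^2E_{\rm GW}$ for every merger and field orientation, up to a small
explicit recoil term. We also obtain the force-free waveform, assuming an
asymptotic expansion, and the energy escaping from a thin disk in the
short-wavelength limit. The formulas reproduce the scale factors found in
simulations with no fitted parameter.
\end{abstract}

\maketitle

\section{Introduction}

Merging supermassive black holes are natural targets for joint gravitational and
electromagnetic observations. Uncharged black holes have no field of their own,
so any EM signal must come from their surroundings. In a widely used model the
binary spends its last orbits in the cavity of a circumbinary
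disk~\cite{MP05}, and currents in the disk fill the cavity with a nearly uniform
magnetic field.

Palenzuela, Lehner and Yoshida~\cite{PLY}, extending~\cite{PRL09}, evolved this
system for equal, non-spinning black holes. They found that the $\ell=m=2$ modes
of the EM and gravitational waves share one frequency and that both fluxes peak
at merger. They interpreted the signal through dipoles induced on the horizons.
M\"osta {\it et al.}~\cite{Mosta10} added aligned spins, found that the two
dominant modes agree up to a scale factor, and reported an efficiency
$E_{\rm EM}/M\simeq10^{-15}$ for $M=10^8M_\odot$ and $B_0=10^4$~G. Force-free
simulations revealed a pair of jets~\cite{Jets}, together with a much brighter
quadrupolar flux that scales like the GW luminosity~\cite{Moesta12,Alic12}. In
these works the EM luminosity is defined by a limit $r\to\infty$ and is measured
at a finite radius.

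Analytical treatments have been approximate. The horizon model was developed
further in~\cite{BH21}. The work closest to ours is that of Yang and
Zhang~\cite{YZ}, who attributed the diffuse force-free flux to driving by the
time-dependent metric and pointed out the analogy with the conversion of
gravitational into electromagnetic waves. They used instantaneous Newtonian
potentials, integrated numerically with a cutoff around each hole, and took the
resulting wave to decay as $1/r$. The conversion process itself is due to
Gertsenshtein~\cite{Gert}. For weak waves its amplitude is known to grow
linearly with the path length~\cite{Bocc,RS}, and in a magnetized plasma one
polarization is known to drive fast magnetosonic waves~\cite{MK}. The process
has been applied perturbatively to ringing black holes~\cite{Clarkson}, to the
medium around a merger~\cite{DP} and, in a related form, to an evaporating black
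hole~\cite{ML}.

In this work we solve for the far field without approximating the gravitational
dynamics. Our main result is that Wald's solution~\cite{Wald}, written with an
asymptotic rotation in place of a Killing vector, contains the whole
non-decaying part of the field. Its radiative term is Gertsenshtein conversion,
now valid through the merger and with a controlled remainder. From it we obtain
the map between all GW and EM multipoles, and an identity between the Poynting
flux and the Bondi mass aspect that yields a universal energy law. To our
knowledge these results are new. They also show that the limit used to define
the EM luminosity in this model does not exist.

Section~II sets out the equations, and Section~III states our assumptions.
Section~IV treats the axisymmetric case, where an exact solution is available.
Section~V contains the results for binaries and compares them with published
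simulations. Section~VI discusses their scope, and the Appendix gives an
independent check in linearized gravity.

\section{Formulation and analytical approach}

We use Gaussian units with $G=c=1$ and signature $(-+++)$. The EM field is a test
field on a vacuum spacetime.

\subsection{The Bondi--Sachs decomposition}

Far from the binary we use a retarded time $u$, an areal radius $r$ and angles
$x^A=(\theta,\phi)$, in which~\cite{Bondi,Sachs}
\begin{equation}
\rmd s^2=-We^{2\beta}\rmd u^2-2e^{2\beta}\rmd u\,\rmd r
+r^2h_{AB}(\rmd x^A-U^A\rmd u)(\rmd x^B-U^B\rmd u).
\label{metric}
\end{equation}
Here $\det h_{AB}=\det q_{AB}$, where $q_{AB}$ is the unit sphere metric, with
derivative $D_A$ and area form $\epsilon_{AB}$ ($\epsilon_{\theta\phi}=\sin\theta$).
Capital indices are moved with $q_{AB}$, except that $h^{AB}$ is the inverse of
$h_{AB}$. The nonzero components of the inverse metric are
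\begin{equation}
g^{ur}=-e^{-2\beta},\quad g^{rr}=We^{-2\beta},\quad
g^{rA}=-U^Ae^{-2\beta},\quad g^{AB}=h^{AB}/r^2 .
\label{inverse}
\end{equation}
A dot denotes $\partial_u$. Except in Section~\ref{sec:ff}, $O(r^k)$ stands for
$r^k$ times a function that is smooth in $(u,1/r,x^A)$ up to and including
$1/r=0$. In particular $\partial_rO(1)=O(r^{-2})$.

\subsection{Einstein equations}

When null infinity is smooth, the vacuum equations give (see e.g.~\cite{FN})
\begin{gather}
h_{AB}=q_{AB}+\frac{C_{AB}}{r}+\frac{C^2}{4r^2}q_{AB}+O(r^{-3}),\qquad
\beta=O(r^{-2}),\qquad W=1-\frac{2\mu}{r}+O(r^{-2}),\label{exp1}\\
U^A=\frac{U_{(2)}^A}{r^2}+O(r^{-3}),\qquad U^A_{(2)}=-\tfrac12D_BC^{AB}.
\label{exp2}
\end{gather}
The shear $C_{AB}$ is symmetric and trace-free, and $C^2=C_{AB}C^{AB}$. The mass
aspect $\mu$, whose average over the sphere is the Bondi mass, obeys
\begin{equation}
\dot\mu=\tfrac14D_AD_BN^{AB}-\tfrac18N_{AB}N^{AB},\qquad N_{AB}=\dot C_{AB}.
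\label{massloss}
\end{equation}
The orthonormal components of the news $N_{AB}$ are
$N_+=N_{\hat\theta\hat\theta}=-N_{\hat\phi\hat\phi}$ and
$N_\times=N_{\hat\theta\hat\phi}$. They equal $r$ times the time derivatives of
the two GW polarizations. With $\cN=N_+-iN_\times$,
\begin{equation}
\frac{\rmd L_{\rm GW}}{\rmd\Omega}=\frac{N_{AB}N^{AB}}{32\pi}=\frac{|\cN|^2}{16\pi},
\label{LGW}
\end{equation}
and $r\Psi_4\to\dot\cN$ up to a conventional sign.

\subsection{Maxwell equations}

For a closed two-form $F_{ab}$ write $F_{AB}=\cB\,\epsilon_{AB}$ and define
\begin{gather}
P^A=h^{AB}F_{rB},\qquad Q=r^2e^{-2\beta}\left(F_{ru}+U^AF_{rA}\right),\nonumber\\
S^A=U^AQ+h^{AB}\left(F_{uB}-WF_{rB}+U^CF_{CB}\right).
\label{PQS}
\end{gather}
By (\ref{inverse}), the components $ur$, $Au$ and $Ar$ of $r^2e^{2\beta}F^{ab}$
are $Q$, $P^A$ and $S^A$. The current density
$j^a=r^2e^{2\beta}\nabla_bF^{ab}$ is then
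\begin{align}
j^u&=\partial_rQ-D_AP^A,\label{ju}\\
j^r&=-\dot Q-D_AS^A,\label{jr}\\
j^A&=\dot P^A+\partial_rS^A
+D_B\left(e^{2\beta}r^{-2}\cB\,\epsilon^{AB}-U^AP^B+U^BP^A\right).\label{jA}
\end{align}
The vacuum Maxwell equations are $j^a=0$.

We measure $\mathbf E$ and $\mathbf B$ in any orthonormal frame that differs by
$O(1/r)$ from $e_0=\partial_u$, $e_r=\partial_r-\partial_u$,
$e_\theta=r^{-1}\partial_\theta$, $e_\phi=(r\sin\theta)^{-1}\partial_\phi$. The
outgoing Newman--Penrose scalar is $\Phi_2=F_{ab}n^a\bar m^b$, with
$n=(e_0-e_r)/\sqrt2$ and $\bar m=(e_\theta-ie_\phi)/\sqrt2$.

\section{Physical setup and initial data}

We put the polar axis along the external field. No relation between this axis
and the orbit or the spins is required. Define
\begin{equation}
\xi=B_0\,\partial_\phi,\qquad \chi=B_0\cos\theta .
\end{equation}
On the unit sphere these satisfy
\begin{equation}
D_A\xi_B=\chi\,\epsilon_{AB},\qquad \xi^A=\epsilon^{AB}D_B\chi,\qquad
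D_AD_B\chi=-\chi\,q_{AB}.
\label{xi}
\end{equation}
In flat space the uniform field has potential $\xi_a/2$. In the curved spacetime
we define the reference field
\begin{equation}
\FW=\rmd A^{\rm W},\qquad A^{\rm W}_a=\tfrac12\,g_{ab}\,\xi^b .
\label{wald}
\end{equation}
This is the Komar two-form of an asymptotic rotation, an object familiar from
the definition of angular momentum at null infinity~\cite{GW81}.

We call a two-form {\em regular} if its components in the coordinates
$(u,x=1/r,x^A)$ extend smoothly to $x=0$. This is the usual peeling
behavior~\cite{Penrose}, and the orthonormal components of a regular form are
$O(1/r)$. Our assumptions are the following.

(i) For large $r$, and for $u$ in an open interval containing $[u_0,u_1]$, the
metric has the form (\ref{metric})--(\ref{exp2}).

(ii) In that region $F$ is a smooth solution of the vacuum Maxwell equations at
finite $r$, and $F-\FW$ is regular for $u\le u_0$.

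Assumption (ii) says that the field is asymptotically uniform at the initial
retarded time. Nothing is assumed about the strong-field region, and the
interval $[u_0,u_1]$ may include the inspiral, merger and ringdown.

The uniform test field models the region $r\ll R$ inside a disk of inner radius
$R$, provided $B_0r\ll1$. For $M=10^8M_\odot$ and $B_0=10^4$~G one has
$B_0M=4.2\times10^{-8}$. The asymptotic formulas below apply in the wave zone
$r\gg M,\,1/\omega$, where $\omega$ is the GW angular frequency.

\section{Single black holes; the axisymmetric solution}

If $\xi$ is a Killing vector of a vacuum metric, then $\FW$ solves the Maxwell
equations exactly~\cite{Papa,Wald}. For a Kerr black hole with aligned spin,
Wald's uncharged solution differs from $\FW$ by a regular Coulomb-type field.
Assumption (ii) therefore holds if the distant region is described by Wald's
solution before the waves arrive. Stationarity plays no role in the
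construction, so $\FW$ is also exact for an axisymmetric ringdown or a head-on
collision along the field.

We now expand $\FW$, without using any symmetry of the metric. Let
\begin{equation}
w_A=C_{AB}\xi^B,\qquad s_1=\xi_AU^A_{(2)},\qquad s_2=\epsilon_{AB}U^A_{(2)}\xi^B .
\end{equation}
A symmetric trace-free tensor in two dimensions obeys
$C_{AB}C^B{}_C=\frac12C^2q_{AC}$ and
$\epsilon^{AB}D_AC_{BC}=\epsilon_{CB}D_AC^{AB}$. Together with (\ref{exp2}) and
(\ref{xi}) these give
\begin{equation}
C_{AB}w^B=\tfrac12C^2\xi_A,\qquad D_Aw^A=-2s_1,\qquad \epsilon^{AB}D_Aw_B=2s_2 .
\label{wid}
\end{equation}
The potential (\ref{wald}) has components
\begin{equation}
A^{\rm W}_r=0,\qquad A^{\rm W}_A=\tfrac12r^2\xi_A+\tfrac12r\,w_A+O(1),\qquad
A^{\rm W}_u=-U^AA^{\rm W}_A=O(1),
\end{equation}
so that
\begin{gather}
\FW_{rA}=r\xi_A+\tfrac12w_A+O(r^{-2}),\qquad \FW_{uA}=\tfrac12r\,\dot w_A+O(1),\nonumber\\
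\cB^{\rm W}=r^2\chi+r\,s_2+O(1),\qquad \FW_{ru}=O(r^{-2}).
\label{FWexp}
\end{gather}
The transverse electric field is $E_{\hat A}=-F_{uA}/r$, and
$F_{\hat r\hat A}=(F_{rA}-F_{uA})/r$, both to leading order. Hence, up to terms
$O(1/r)$,
\begin{align}
\mathbf E&=\tfrac12B_0\sin\theta\,\bigl(-N_\times\,e_\theta+N_+\,e_\phi\bigr),\nonumber\\
\mathbf B&=B_0\,\hat{\mathbf z}-\tfrac12B_0\sin\theta\,\bigl(N_+\,e_\theta+N_\times\,e_\phi\bigr).
\label{EB}
\end{align}
For a stationary black hole the news vanishes and the field is asymptotically
uniform. For a radiating one, this exact solution contains an outgoing wave
whose amplitude is independent of $r$.

\section{Binary black holes and their imprint on EM fields}

\subsection{The field far from the binary}

For an orbiting binary $\xi$ is not a Killing vector, and $\FW$ is not a
solution. Nevertheless the following holds.

{\em Under assumptions (i) and (ii), $f=F-\FW$ is regular for all
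$u\le u_1$. In particular the true field obeys (\ref{EB}) up to terms $O(1/r)$,
uniformly on $[u_0,u_1]\times S^2$, and its expansion in $1/r$ contains no
logarithms.}

The proof has two steps. The first is to compute the current of $\FW$. From
(\ref{exp1}), $h^{AB}=q^{AB}-C^{AB}/r+C^2q^{AB}/4r^2+O(r^{-3})$. Inserting
(\ref{FWexp}) in (\ref{PQS}) gives
\begin{align}
P^A&=r\xi^A-\tfrac12w^A+\frac1r\left(\tfrac14C^2\xi^A-\tfrac12C^{AB}w_B\right)+O(r^{-2}),\nonumber\\
Q&=r\,s_1+O(1),\qquad S^A=r\left(\tfrac12\dot w^A-\xi^A\right)+O(1).
\end{align}
The $1/r$ term of $P^A$, which is quadratic in the shear, vanishes by
(\ref{wid}). We also have
$U^AP^B-U^BP^A=s_2\,\epsilon^{AB}/r+O(r^{-2})$. Since $D_A\xi^A=0$, equations
(\ref{ju})--(\ref{jA}) become
\begin{align}
j^u&=s_1+\tfrac12D_Aw^A+O(r^{-2}),\nonumber\\
j^r&=-r\left(\dot s_1+\tfrac12D_A\dot w^A\right)+O(1),\nonumber\\
j^A&=-\tfrac12\dot w^A+\left(\tfrac12\dot w^A-\xi^A\right)
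+\epsilon^{AB}D_B\left(\chi+\frac{s_2}{r}-\frac{s_2}{r}\right)+O(r^{-2}).
\end{align}
All the displayed terms cancel by (\ref{xi}) and (\ref{wid}), leaving
\begin{equation}
j^u=O(r^{-2}),\qquad j^A=O(r^{-2}),\qquad j^r=O(1).
\label{small}
\end{equation}
Up to a sign, $\rmd{*}\FW$ is the contraction of $j^a$ with
$\rmd u\wedge\rmd r\wedge\rmd\Omega$. Because $\rmd r=-r^2\rmd x$, its components
in the coordinates $(u,x,x^A)$ are $r^2j^u$, $r^2j^A$ and $j^r$. By
(\ref{small}), this three-form is smooth at $x=0$.

The second step uses conformal invariance~\cite{Penrose}. The metric
$\hat g=x^2g$ is smooth and Lorentzian up to the null hypersurface $x=0$, and it
defines the same Hodge dual on two-forms as $g$. Set $M=1$ and $\tau=u-x$. Then
$\hat g^{ab}\partial_a\tau\,\partial_b\tau=e^{-2\beta}(x^2W-2)$, so the level sets
of $\tau$ are spacelike for $0\le x\le x_0$ if $x_0$ is small. Taking $x_0$
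smaller if necessary, the slab
\begin{equation}
u_0-x_0\le\tau\le u_1,\qquad 0\le x\le x_0
\end{equation}
lies in the region covered by (i). Its initial slice lies in $u\le u_0$.

Let $\zeta(x)$ be a smooth cutoff equal to $1$ near $x=0$ and to $0$ near $x_0$.
For $x>0$,
\begin{equation}
\rmd(\zeta f)=\rmd\zeta\wedge f,\qquad
\rmd{*}(\zeta f)=\rmd\zeta\wedge{*}f-\zeta\,\rmd{*}\FW .
\label{cut}
\end{equation}
The terms containing $\rmd\zeta$ are supported at finite $r$, where $f$ is known
to be smooth. The last term is smooth up to $x=0$ by the first step. We can thus
regard both right-hand sides as given smooth sources on the closed slab. The
initial value of $\zeta f$ is smooth up to $x=0$ by (ii).

The evolution equations in (\ref{cut}) form a linear symmetric hyperbolic system
with causal characteristics. Extend $\hat g$ smoothly to all real $x$, keeping
the slices spacelike and the metric independent of $x$ outside a compact set.
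Extend the sources and data by zero to $x>x_0$, and smoothly with compact support
to $x<0$. Such a system has a unique smooth solution, whose value at a point
depends only on the causal past of that point~\cite{Friedrichs}. Future-directed
causal curves cross $x=0$ only towards negative $x$. The causal past of a point
with $x>0$ therefore stays in $x>0$, and the smooth solution equals $\zeta f$
there. Hence $f$ extends smoothly to $x=0$, which completes the proof.

\subsection{Waveforms}

Equation (\ref{EB}) gives the relation between the two signals,
\begin{equation}
\Phi_2=\frac i2B_0\sin\theta\,\bigl[1+\cN(u,\theta,\phi)\bigr]+O(1/r).
\label{tracer}
\end{equation}
The first term is the background field, and we call the rest $\delta\Phi_2$. The
same information can be put in a form that does not depend on any frame,
\begin{equation}
\mathbf B^2-\mathbf E^2=B_0^2\left(1+N_+\sin^2\theta\right)+O(1/r),\qquad
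2\,\mathbf E\cdot\mathbf B=B_0^2N_\times\sin^2\theta+O(1/r).
\label{invariants}
\end{equation}
Away from the axis, the two Lorentz invariants of the EM field thus determine
the two polarizations of the news.

To obtain the multipoles, expand $\cN$ in harmonics ${}_{-2}Y_{\ell m}$ and
$\delta\Phi_2$ in harmonics ${}_{-1}Y_{\ell m}$, with
${}_sY_{\ell m}=(-1)^s\sqrt{(2\ell+1)/4\pi}\,d^\ell_{m,-s}(\theta)e^{im\phi}$.
Since $\sin\theta=-\sqrt2\,d^1_{0,-1}$, the Clebsch--Gordan series gives
\begin{equation}
\sin\theta\;{}_{-2}Y_{Lm}=\sum_{\ell=L-1}^{L+1}\sqrt{\frac{2(2L+1)}{2\ell+1}}\,
\langle L\,m;1\,0|\ell\,m\rangle\langle L\,2;1\,{-1}|\ell\,1\rangle\;{}_{-1}Y_{\ell m}.
\end{equation}
Evaluating the coefficients, we find
\begin{equation}
\Phi_2^{\ell m}=\frac{iB_0}{2}\left(\alpha^-_{\ell m}\cN^{\ell-1,m}
+\alpha^0_{\ell m}\cN^{\ell m}+\alpha^+_{\ell m}\cN^{\ell+1,m}\right)+O(1/r),
\label{modes}
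\end{equation}
where $\cN^{\ell m}=0$ for $\ell<2$ or $|m|>\ell$, and
\begin{gather}
\alpha^-_{\ell m}=\frac1\ell\sqrt{\frac{(\ell-1)(\ell-2)(\ell^2-m^2)}{4\ell^2-1}},\qquad
\alpha^0_{\ell m}=\frac{m\sqrt{(\ell-1)(\ell+2)}}{\ell(\ell+1)},\nonumber\\
\alpha^+_{\ell m}=-\frac1{\ell+1}\sqrt{\frac{(\ell+2)(\ell+3)[(\ell+1)^2-m^2]}{(2\ell+1)(2\ell+3)}} .
\end{gather}
If the field is normal to the orbit and only the $(2,\pm2)$ modes of the news
are kept, the leading terms are
\begin{equation}
\Phi_2^{22}=\frac{iB_0}{3}\,\cN^{22},\qquad \Phi_2^{32}=\frac{\Phi_2^{22}}{\sqrt{14}} .
\label{22}
\end{equation}
This explains the common frequency found in~\cite{PLY}. It also shows that
$|\dot\Phi_2^{22}|/|\Psi_4^{22}|=B_0r/3$, a factor that is constant in time but
proportional to the extraction radius.

\subsection{Energy flux}

The Poynting flux of (\ref{EB}) is
\begin{equation}
\frac{(\mathbf E\times\mathbf B)_r}{4\pi}
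=\frac{B_0^2\sin^2\theta}{16\pi}\left(|\cN|^2+2N_+\right)+O(1/r).
\label{poynting}
\end{equation}
The quadratic term is what remains when the background is subtracted from the
fields. It defines the radiative luminosity,
\begin{equation}
L_{\rm rad}\equiv\frac{r^2}{4\pi}\oint|\delta\Phi_2|^2\rmd\Omega
=B_0^2r^2\oint\sin^2\theta\,\frac{\rmd L_{\rm GW}}{\rmd\Omega}\,\rmd\Omega+O(r).
\label{Lrad}
\end{equation}
This diverges as $r\to\infty$ whenever the news is not identically zero on the
sphere.

For a circular binary in the quadrupole approximation, with the field normal to
the orbit, the GW pattern is proportional to $1+6\cos^2\theta+\cos^4\theta$
after averaging over $\phi$. The mean of $\cos^2\theta$ with this weight is
$11/21=1/3+4/21$. If the field is tilted by an angle $\iota$, the addition
theorem for the Legendre polynomial $P_2$ then gives the orbital average
\begin{equation}
\frac{L_{\rm rad}}{L_{\rm GW}}=B_0^2r^2\left[\frac23-\frac4{21}P_2(\cos\iota)\right],
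\label{ratio}
\end{equation}
which is $\frac{10}{21}B_0^2r^2$ for $\iota=0$.

The full flux obeys a simpler law, which needs no multipole truncation. Consider
the supermomentum
\begin{equation}
\cP(u)=\frac1{4\pi}\oint\mu\,\sin^2\theta\,\rmd\Omega .
\end{equation}
Since $B_0^2\sin^2\theta=B_0^2-\chi^2$ and $N^{AB}$ is trace-free,
(\ref{xi}) gives
\begin{equation}
N^{AB}D_AD_B\left(B_0^2\sin^2\theta\right)=-2N^{AB}D_A\chi\,D_B\chi
=-2B_0^2\sin^2\theta\,N_+ .
\end{equation}
Multiply (\ref{massloss}) by $\sin^2\theta/4\pi$ and integrate twice by parts.
The result is
\begin{equation}
-\dot\cP=\frac1{16\pi}\oint\sin^2\theta\left(|\cN|^2+2N_+\right)\rmd\Omega .
\end{equation}
This is the same combination as in (\ref{poynting}). The Poynting luminosity
through a sphere of radius $r$ is therefore
\begin{equation}
L_{\rm P}=-B_0^2r^2\,\frac{\rmd\cP}{\rmd u}+O(r).
\label{super}
\end{equation}

The coefficient of $r^2$ is a total derivative, so the net energy depends only
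on the initial and final states. Let $\Delta\mu$ be the change of the mass aspect
between $u_0$ and $u_1$. Its average over the sphere is $-E_{\rm GW}$. Writing
$\sin^2\theta=\frac23-(\cos^2\theta-\frac13)$, we obtain
\begin{equation}
E_{\rm P}=B_0^2r^2\left[\frac23E_{\rm GW}
+\frac1{4\pi}\oint\left(\cos^2\theta-\frac13\right)\Delta\mu\,\rmd\Omega\right]+O(r).
\label{energy0}
\end{equation}
Suppose that $\mu$ is initially isotropic, as for a system at rest with respect
to the field. Suppose also that the binary settles to a black hole of mass $M_f$
and velocity $\mathbf v$, for which~\cite{Bondi}
\begin{equation}
\mu=\frac{M_f\,(1-v^2)^{3/2}}{(1-\mathbf v\cdot e_r)^{3}} .
\end{equation}
In the expansion of this expression, the lowest term that contributes to the
integral in (\ref{energy0}) is $6M_f(\mathbf v\cdot e_r)^2$, and odd orders drop
out. Taking $r$ large first and then $u_1$ late, we find
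\begin{equation}
\lim\frac{E_{\rm P}}{B_0^2r^2}=\frac23\,E_{\rm GW}
+\frac4{15}M_f\left(3v_z^2-v^2\right)+O(M_fv^4).
\label{energy}
\end{equation}
The recoil term is at most $1.5\times10^{-4}M_f$ for $v\le5000$~km/s. Apart from
it, the fraction $\frac23B_0^2r^2$ is independent of the mass ratio, spins,
eccentricity, precession and field orientation.

The angular pattern drops out because the time integral of the linear term in
(\ref{poynting}) is the GW memory, whose nonlinear part~\cite{Christo} is
quadratic in the news. This term describes a lasting displacement of the
background field, and it provides a check. The leading memory of a circular
inspiral is known to be~\cite{WW,Favata}
\begin{equation}
\int N_+\,\rmd u=\frac{E_{\rm GW}}{24}\sin^2\theta\,(17+\cos^2\theta).
\end{equation}
For $\iota=0$ its contribution to $E_{\rm P}/(B_0^2r^2E_{\rm GW})$ is
$\frac1{48}\int_0^1(1-y^2)^2(17+y^2)\,\rmd y=\frac4{21}$. Adding the radiative
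part $\frac{10}{21}$ gives $\frac23$, as required.

\subsection{Force-free plasma}
\label{sec:ff}

In a force-free plasma the condition $j^a=0$ is replaced by $F_{ab}j^b=0$ and
$F\wedge F=0$. These equations are nonlinear, and we do not prove that their
solutions have an asymptotic expansion. We assume one, in a range of directions
that excludes the axis:
\begin{gather}
F_{rA}=r\,p_A+p'_A+O(r^{-\eta}),\qquad F_{uA}=r\,\varepsilon_A+O(r^{1-\eta}),\nonumber\\
\cB=r^2b+O(r^{2-\eta}),\qquad F_{ru}=\kappa+O(r^{-\eta}).
\end{gather}
Here $0<\eta<1$, and the remainders need only keep their order under
$\partial_u$, $D_A$ and $r\partial_r$, so logarithms are allowed. Initially
$p_A=\xi_A$, $b=\chi$ and $\kappa=0$.

The equation $\rmd F=0$ contains
$\dot F_{rA}=\partial_rF_{uA}+D_AF_{ru}$ and $\dot\cB=\epsilon^{AB}D_AF_{uB}$.
These give $p_A=\xi_A$ and $b=\chi$ for all $u$, and
$\dot p'_A=\varepsilon_A+D_A\kappa$. Equations (\ref{ju})--(\ref{jA}) then yield
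\begin{equation}
j^u=O(r),\qquad j^r=-r^2\dot\kappa+O(r^{2-\eta}),\qquad
j^A=2\varepsilon^A-\dot w^A+D^A\kappa+O(r^{-\eta}).
\end{equation}
The leading term of $F_{Ab}j^b$ is $r^3\dot\kappa\,\xi_A$. Since $\xi_A\ne0$ off
the axis, $\kappa$ remains zero, and so $j^u=O(r^{1-\eta})$. The terms of order
$r$ in $F_{rb}j^b=0$ and of order $r^2$ in $F\wedge F=0$ now give
\begin{equation}
\xi_A\left(2\varepsilon^A-\dot w^A\right)=0,\qquad \epsilon^{AB}\varepsilon_A\xi_B=0 .
\end{equation}
The unique solution is $\varepsilon_A=-\frac12N_+\xi_A$.

The force-free field is therefore (\ref{EB}) with $N_\times$ set to zero. This is
the polarization rule known from linear theory~\cite{MK}, here obtained at finite
amplitude. By (\ref{invariants}), the field stays magnetically dominated when
$N_+\sin^2\theta>-1$.

For the aligned quadrupole, the $+$ polarization carries the part
$(1+\cos^2\theta)^2$ of the GW pattern. The diffuse luminosity is then
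\begin{equation}
L^{\rm FF}_{\rm rad}=\frac{13}{42}B_0^2r^2L_{\rm GW}=\frac{13}{20}\,L_{\rm rad}.
\label{ff}
\end{equation}
The jets along the axis are not included in this result.

\subsection{A disk of finite size}
\label{sec:disk}

In a real system the growth ends where the field decays. We compute the energy
that escapes in vacuum to leading order in the short-wavelength approximation
$\omega R\gg1$, neglecting the response of the disk and the rays that graze it.

Let $F^{(0)}$ be the static poloidal field of the disk. The terms of (\ref{jA})
with a time derivative of the wave give
$2\,\partial_u\partial_r\delta A_A=N_A{}^BF^{(0)}_{rB}/r$. Integrating along a
ray recovers the standard conversion formula~\cite{Bocc,RS},
\begin{equation}
\frac{\rmd L_{\rm rad}}{\rmd\Omega}=K^2\,\frac{\rmd L_{\rm GW}}{\rmd\Omega},\qquad
K(\theta)=\int_0^\infty B^{(0)}_{\hat\theta}\,\rmd r .
\end{equation}

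Take a thin, axisymmetric equatorial disk of finite extent and total toroidal
current $I$. A loop made of two northern rays, closed at infinity, encloses no
current. Hence $\int_0^\infty B^{(0)}_{\hat r}\rmd r$ is the same on all northern
rays. Amp\`ere's law along the axis, with reflection symmetry, fixes its value to
be $2\pi I$. Multiplying $\nabla\cdot\mathbf B^{(0)}=0$ by $r$ and integrating
along a ray gives $\partial_\theta(K\sin\theta)=-2\pi I\sin\theta$. Thus
\begin{equation}
K=-2\pi I\tan(\theta/2),\qquad 0\le\theta<\pi/2,
\end{equation}
and $K^2$ is symmetric about the equator. The radial distribution of the current
does not enter. For the aligned quadrupole,
\begin{equation}
\frac{E_{\rm rad}}{E_{\rm GW}}=(2\pi I)^2\,\frac5{16}\int_0^1\frac{1-y}{1+y}\,(1+6y^2+y^4)\,\rmd y
=\left(5\ln2-\frac{311}{96}\right)(2\pi I)^2 .
\label{disk}
\end{equation}
The numerical factor is $0.226$. For a single loop, $2\pi I=B_0R$.

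\subsection{Comparison with simulations}

Published values were extracted at finite radii, where we expect relative
corrections of order $1/\omega r$ and $M/r$. Several are quoted only to an order
of magnitude. With these limits in mind, the comparison is as follows.

$\bullet$ In~\cite{PLY} the EM flux at $r=30M$ is multiplied by about $10^{13}$
to match the GW flux. The unit conversion used there gives
$B_0M=1.2\times10^{-8}$, smaller by $\sqrt{4\pi}$ than the Gaussian value. With
it, (\ref{ratio}) predicts $L_{\rm GW}/L_{\rm rad}=1.6\times10^{13}$. This becomes
$0.8\times10^{13}$ if their prefactor $1/2\pi$ is used in (\ref{Lrad}).

$\bullet$ In the same work the $(2,2)$ mode of $\Phi_2$ at $r=40M$ is rescaled by
about $3\times10^6$ to match $\Psi_4$. Equation (\ref{22}) predicts the factor
$3\omega/(B_0r)$. This is $3\times10^6$ for $M\omega\simeq0.5$, the typical
frequency near the peak of $\Psi_4$. Horizon dipoles are not needed for either
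number, since a bounded source contributes only at order $1/r$.

$\bullet$ Reference~\cite{Mosta10} finds an EM energy thirteen orders of
magnitude below the GW energy, using $B_0M\sim10^{-8}$. Equation (\ref{ratio})
takes this value at $r\sim50M$, inside their extraction zone. The ratio is
therefore a property of the extraction sphere as well as of the binary.

$\bullet$ The force-free runs of~\cite{Moesta12,Alic12} find a four-lobed diffuse
flux that scales roughly like $L_{\rm GW}$ and is comparable to the vacuum flux.
All three features follow from Section~\ref{sec:ff}. With a peak
$L_{\rm GW}\simeq10^{-3}c^5/G$~\cite{Keitel}, (\ref{ff}) gives
$2\times10^{45}$~erg/s at $r=100M$, the order of magnitude discussed there. The
$r^2$ law also supplies a factor $25$ of the roughly hundredfold increase that
they report relative to extraction at $r\simeq20M$.

$\bullet$ There is one disagreement. References~\cite{Moesta12,Alic12} state that
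the luminosity approaches a constant for $r\gtrsim100M$. This is incompatible
with (\ref{ff}), and with the linearized solution in the Appendix, which needs no
assumed expansion. We cannot identify the cause from the published information.

\section{Conclusion}

We have determined the EM field far from an arbitrary black hole binary in a
uniform magnetic field. Under assumptions (i) and (ii) it is Wald's field plus a
regular remainder. The correlation seen in simulations then becomes the exact
relation (\ref{tracer}), and the net energy flux obeys (\ref{super}) and
(\ref{energy}). Any GW waveform, numerical or analytical, gives the leading EM
waveform without evolving the Maxwell equations. The force-free result is
conditional on an expansion, and the result for a finite disk is a leading-order
approximation.

The dominant signal is generated in the wave zone, so its strength is set by the
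size of the magnetized region. Consider the configuration of~\cite{PLY}, with
$B_0=10^4$~G produced by a loop at $R=10^3M$, and take $M=10^8M_\odot$.
Equation (\ref{disk}) gives $E_{\rm rad}/E_{\rm GW}\simeq4\times10^{-10}$. With
$E_{\rm GW}\simeq0.05M$, this is $E_{\rm rad}\simeq2\times10^{-11}M$, four orders
of magnitude above the value reported in~\cite{Mosta10}. The peak luminosity,
about $1.5\times10^{47}$~erg/s, is ten times the Eddington luminosity.

These figures describe the idealized model and are not predictions of an
observed flux. The waves have frequencies near $10^{-4}$~Hz and must be
reprocessed to be seen. Their coherent growth also requires them to keep pace
with the gravitational waves, which fails once the inertia of the plasma matters.

The remainder $f$ contains the information about the strong-field region, and we
have not computed it for a merger. It depends on the choice of Bondi frame, as
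$\xi$ does. Once a frame is fixed, a simulation can subtract $\FW$ and
extrapolate the rest in integer powers of $1/r$. The $r^2$ growth, the
coefficient $10/21$ and the mode ratio $1/\sqrt{14}$ offer direct tests for such
a calculation.

\section{Appendix}

In linearized gravity the problem can be solved at all radii. Let
$g_{ab}=\eta_{ab}+\gamma_{ab}$ in harmonic gauge, with
$\Box\gamma_{ab}=-16\pi\bar T_{ab}$. Here $\bar T_{ab}$ is the trace reverse of a
conserved stress tensor with spatially compact support, and we take the retarded
solution. The constant background field is $F^{(0)}_{ab}=\partial_a\xi_b$.

Write $F=F^{(0)}+\rmd a$, with $a$ in Lorenz gauge. In the linearized equation
$\partial_b(\sqrt{-g}F^{ab})=0$, the harmonic condition cancels the term from
$\sqrt{-g}$ against the divergence of $\gamma_{ab}$. What remains is
\begin{equation}
\Box a_a=F^{(0)\,bc}\,\partial_b\gamma_{ac}.
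\label{lin}
\end{equation}
Because $\xi$ is linear in the coordinates,
\begin{equation}
\Box\left(\gamma_{ac}\xi^c\right)=2F^{(0)\,bc}\partial_b\gamma_{ac}-16\pi\bar T_{ac}\xi^c .
\end{equation}
The retarded solution of (\ref{lin}) is therefore
\begin{equation}
a_a(t,\mathbf x)=\frac12\gamma_{ac}\xi^c
-2\int\frac{(\bar T_{ac}\xi^c)(t-|\mathbf x-\mathbf y|,\mathbf y)}{|\mathbf x-\mathbf y|}\,\rmd^3y .
\label{linsol}
\end{equation}
Rotations commute with the retarded integral, so the divergences of the two terms
are $\pm\frac14\xi^c\partial_c\gamma^b{}_b$ and the Lorenz condition holds. The
first term of (\ref{linsol}) is the perturbation of Wald's potential
(\ref{wald}). The second is the field of a bounded source and decays as $1/r$.
This confirms the decomposition of Section~V.

In a force-free plasma, the linearized condition
$\mathbf J\times\mathbf B^{(0)}=0$ gives $J_x=J_y=0$. The $x$ and $y$ components
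of (\ref{lin}) are then unchanged. Hence
$\delta B_z=\partial_xa_y-\partial_ya_x$ is the same as in vacuum at every point,
and at large $r$
\begin{equation}
\delta B_z/B_0\to\tfrac12N_+\sin^2\theta .
\end{equation}
The left-hand side is the fast-wave variable $\psi_2$ of Yang and
Zhang~\cite{YZ}. It does not decay once the retarded metric is used. Their
instantaneous potentials contain no gravitational waves and so omit this term.

\end{document}
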